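\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\LL}{\mathbb{L}^{n+1}}
\newcommand{\Lip}{\mathrm{Lip}_1}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\Mg}{\mathfrak{M}}
\newcommand{\Cg}{\mathfrak{C}}
\newcommand{\mg}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{The moduli space of entire constant mean curvature graphs with isolated
singularities in the Lorentz-Minkowski space $\LL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the entire spacelike graphs of nonzero constant mean curvature in
$\LL$, $n\ge2$, with finitely or infinitely many isolated singularities. Those
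with $k$ singularities and given values at null infinity form a manifold of
dimension $(n+1)k$. More generally, we solve the Dirichlet problem with achronal
data over an arbitrary open subset of $\R^n$: we prove uniqueness and give a
necessary and sufficient condition for existence. It follows that every exterior
solution is asymptotic to a unique entire one.
\end{abstract}

\section{Introduction}

A spacelike graph $t=u(x)$ in the Lorentz-Minkowski space
$\LL=(\R^n\times\R,|dx|^2-dt^2)$ has constant mean curvature (CMC) equal to one when
\begin{equation}\label{eq:cmc}
\operatorname{div}\Big(\frac{Du}{\sqrt{1-|Du|^2}}\Big)=n,\qquad |Du|<1.
\end{equation}
Any nonzero constant reduces to this one by a homothety and a time reflection.
Entire graphs with zero mean curvature, called maximal, are hyperplanes (Calabi
\cite{calabi}, Cheng and Yau \cite{cheng-yau}). In contrast, Treibergs
\cite{treibergs} and Choi and Treibergs \cite{choi} found infinite dimensional
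families of entire solutions of (\ref{eq:cmc}). Bonsante, Seppi and Smillie
\cite{bss} completed their classification. They proved that the \emph{null
support function}
$$\varphi_u(\theta)=\lim_{r\to+\infty}\big(r-u(r\theta)\big)\in\R\cup\{+\infty\},
\qquad\theta\in\Sp,$$
determines an entire solution, and that it can be any lower semicontinuous
function which is finite at two points at least.

Both equations also have solutions with nonremovable isolated singularities,
where the graph is tangent to a light cone. Their local theory is due to Ecker
\cite{ecker}, Bartnik \cite{bartnik} and G\'alvez, Jim\'enez and Mira \cite{gjm}.
In the maximal case there is a global theory as well. Klyachin \cite{klyachin}
described entire solutions with singularities (see also \cite{cwz}). Fern\'andez,
L\'opez and Souam \cite{fls1}, \cite{fls2} showed that the singular points and
one parameter at infinity are coordinates on the moduli spaces of maximal graphs
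of finite type in $\mathbb{L}^3$ and in its singly periodic quotients. Hong and
Yuan \cite{hong-yuan} determined the asymptotic behavior of exterior maximal
graphs. Exterior problems with decaying mean curvature are treated in \cite{bcp}.

These global results concern graphs modelled at infinity on spacelike planes.
For nonzero constant mean curvature the models form an infinite dimensional
family, and the equation degenerates at infinity. As far as we know, the
classification of the entire singular solutions of (\ref{eq:cmc}) has remained
open, even for $n=2$ and one singular point. In this paper we obtain it in every
dimension and for any closed discrete singular set. For finite sets the result
reads as follows:

\begin{quote}{\em
Let $S\subset\LL$ be finite and let $\varphi:\Sp\to\R\cup\{+\infty\}$ be lower
semicontinuous. There is an entire graph through $S$, solving (\ref{eq:cmc})
away from $S$ and with null support function $\varphi$, if and only if
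$\varphi$ is finite at two points at least, the points of $S$ are spacelike
separated, and they lie strictly above all the hyperplanes
$t=x\cdot\theta-\varphi(\theta)$. This graph is unique. For such a $\varphi$, the
graphs with exactly $k$ singularities form a real analytic manifold of dimension
$(n+1)k$, with the singular points as local coordinates.}
\end{quote}

We deduce it from a theorem in which $S$ is replaced by the graph of a
$1$-Lipschitz function over any closed set (Theorem \ref{th:dirichlet}). The
values on that set and at null infinity have a smallest $1$-Lipschitz extension.
We prove that the Dirichlet problem is solvable exactly when this extension is
not lightlike along any chord of the domain, and that the solution is unique.
The case of bounded domains is due to Bartnik and Simon \cite{bartnik-simon},
whose local regularity theorem we use. The case of $\R^n$ is the classification
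in \cite{bss}, which we do not use. Another consequence is that any solution
defined outside a ball differs by $o(1)$ from a unique entire solution (Theorem
\ref{th:ends}).

Section 2 contains the background material and the uniqueness theorem. As in
\cite{bss}, we apply a maximum principle to the Lorentzian distance between two
solutions. The argument there relies on the completeness of entire CMC graphs
\cite{cheng-yau}, which fails for singular graphs. We replace it with a pointwise
inequality (Lemma \ref{lem:log}) that requires no gradient or curvature estimate.
Section 3 deals with existence, with the ends and with the moduli space. The
barriers are hyperboloids, as in \cite{treibergs} and \cite{bss}. The use of
marked graphs, and of the maximum principle to turn the singular points into
coordinates, is taken from \cite{fls1}, \cite{fls2}.

\section{Preliminaries}

We assume $n\ge2$. We write $\langle\,,\rangle$ for the metric of $\LL$ and a dot
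for the Euclidean product of $\R^n$. A subset of $\LL$ is \emph{acausal} if
$\langle q-p,q-p\rangle>0$ for any two distinct points $p,q$ in it. The Lorentzian
distance from $p$ to $q$ is the continuous function
$$\tau(p,q)=\sqrt{-\langle q-p,q-p\rangle}\ \mbox{ if $q-p$ is future timelike},
\qquad\tau(p,q)=0\ \mbox{ otherwise}.$$

Let $\Lip$ be the set of $1$-Lipschitz functions $u:\R^n\to\R$, and let $\Gamma_u$
be the graph of $u$. The letter $D$ stands for a nonempty open subset of $\R^n$,
and $F=\R^n\setminus D$ for its complement, which may be empty. A \emph{solution
on $D$} is a function that is $C^2$ and satisfies (\ref{eq:cmc}) on $D$. Over $D$
its graph is Riemannian. If $N$ is the future unit normal and $A=dN$, then
$\operatorname{tr}A=n$, and the geodesics of the graph satisfy
\begin{equation}\label{eq:gauss}
\gamma''=\langle A\gamma',\gamma'\rangle N.
\end{equation}
The hyperboloid $t=t_0+\sqrt{d^2+|x-a|^2}$ has mean curvature $1/d$.

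\begin{definition}
An entire CMC graph with isolated singularities, or {\bf ECS} graph, is the
graph of a continuous function $u:\R^n\to\R$ which is a solution outside a closed
discrete set. A point $(a,u(a))$ is singular if $u$ is not a solution on any
neighborhood of $a$.
\end{definition}

A segment meets a closed discrete set in finitely many points. Hence ECS graphs
are acausal, and in particular $u\in\Lip$.

Put $L(\xi)=\sqrt{1-|\xi|^2}$ and, for a ball $B\subset\R^n$,
$$I_B(w)=\int_B\big(L(Dw)-nw\big)\,dx.$$
We call $u\in\Lip$ \emph{maximizing in $B$} if $I_B(u)\ge I_B(w)$ for every
$1$-Lipschitz function $w$ on $\overline B$ with $w=u$ on $\partial B$. Since $L$
is concave, $\int_EL(Dw)$ is upper semicontinuous under uniform convergence of
$1$-Lipschitz functions, for any bounded open set $E$.

A \emph{chord} of $D$ is a component $\{a+s\theta:s\in J\}$ of the intersection of
$D$ with an oriented line, where $\theta\in\Sp$. It can be a segment, a ray or a
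line. A chord, or any segment, is \emph{null for $u$} if $u(a+s\theta)-s$ is
constant along it.

\begin{theorem}[Bartnik and Simon {\cite[Theorem 3.2, Corollary 4.2]{bartnik-simon}}]
\label{th:bs}
Let $u$ be maximizing in a ball $B$.
\begin{enumerate}[(i)]
\item If a segment in $B$ is null for $u$, so is the chord of $B$ containing it.
\item If there is no such segment, $u$ is a smooth solution on $B$.
\end{enumerate}
\end{theorem}

The next facts are also in \cite[Section 1]{bartnik-simon}. We prove them in the
form we need.

\begin{lemma}\label{lem:var}
(i) If $h\in\Lip$ is a solution near $\overline B$, then $h$ is the only maximizer
of $I_B$ with its boundary values.

(ii) A uniform limit on $\overline B$ of functions maximizing in $B$ is maximizing
in $B$.
\end{lemma}

\begin{proof}
By strict concavity, $L(Dw)\le L(Dh)-Dh\cdot D(w-h)/L(Dh)$, with equality only
where $Dw=Dh$. Integration by parts gives (i).

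For (ii), let $u_j\to u$, put $\epsilon_j=\max_{\overline B}|u_j-u|$, and let $w$
be a competitor for $u$. Then
$w_j=\max\{w-\epsilon_j,\min\{u_j,w+\epsilon_j\}\}$ is a competitor for $u_j$.
The subsets $E_j=\{|u_j-w|>\epsilon_j\}$ of $B$ lie in $E=\{u\ne w\}$, and their
indicator functions converge to that of $E$. We have $Dw_j=Dw$ a.e.\ on $E_j$, and
$w_j=u_j$ elsewhere. Since $L\ge0$,
$$\int_EL(Du_j)\ge\int_{E_j}L(Du_j)\ge\int_{E_j}L(Dw)+n\int_B(u_j-w_j).$$
Upper semicontinuity gives $I_B(u)\ge I_B(w)$.
\end{proof}

\subsection{The null support function}

For $u\in\Lip$ we define
$$\varphi_u(\theta)=\sup_{x\in\R^n}\big(x\cdot\theta-u(x)\big),\qquad\theta\in\Sp.$$
This function is lower semicontinuous, and $u\le v$ implies
$\varphi_u\ge\varphi_v$. Conversely, to a lower semicontinuous function
$\varphi:\Sp\to\R\cup\{+\infty\}$ we associate
$$v_\varphi(x)=\max_{\theta\in\Sp}\big(x\cdot\theta-\varphi(\theta)\big),\qquad
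\Omega_\varphi=\{(x,t):t>v_\varphi(x)\}.$$
If $\varphi\equiv+\infty$, then $v_\varphi\equiv-\infty$ and $\Omega_\varphi=\LL$.
Otherwise $v_\varphi\in\Lip$. The following properties are standard (compare
\cite{bss}, and \cite{cheng-yau} for (d)).

\begin{lemma}\label{lem:null}
Let $u\in\Lip$, $a\in\R^n$, $\theta\in\Sp$ and $\ell(x)=u(a)+(x-a)\cdot\theta$.
\begin{enumerate}[(a)]
\item The function $s\mapsto a\cdot\theta+s-u(a+s\theta)$ is nondecreasing and
tends to $\varphi_u(\theta)$ as $s\to+\infty$. Thus $\{a+s\theta:s\ge0\}$ is null
for $u$ if and only if $\varphi_u(\theta)=a\cdot\theta-u(a)$.
\item The ray $\{a+s\theta:s\le0\}$ is null for $u$ if and only if $u\le\ell$. The
whole line is null if and only if $u=\ell$.
\item If $(a,t)\in\Omega_{\varphi_u}$, the set $\{x:u(x)\ge t+|x-a|\}$ is compact.
\item If $u$ is a solution near $a$, then $p=(a,u(a))$ lies in
$\Omega_{\varphi_u}$, and $z_p(q)=\langle q-p,q-p\rangle$ is nonnegative and
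proper on $\Gamma_u$.
\item If $\varphi\not\equiv+\infty$ is lower semicontinuous, then
$\varphi_{v_\varphi}=\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monotonicity in (a) is the Lipschitz condition. For fixed $x$ and
$s\to+\infty$,
$$u(a+s\theta)\le u(x)+s+(a-x)\cdot\theta+o(1),\qquad
u(x)\le u(a-s\theta)+s+(x-a)\cdot\theta+o(1).$$
The first inequality gives (a). The second gives $u\le\ell$ when the ray in (b) is
null, and the converse follows from $u(a-s\theta)\ge u(a)-s$. If the whole line is
null, (a) also gives $u\ge\ell$.

The set in (c) is closed and, if nonempty, star-shaped about $a$. If it were
unbounded it would contain a ray from $a$, with some direction $\eta$. By (a),
$\varphi_u(\eta)\le a\cdot\eta-t$, contrary to the hypothesis.

In (d) no ray from $a$ is null, so $p\in\Omega_{\varphi_u}$ by (a). Moreover, there
are $r\ge\delta>0$ such that $|u(x)-u(a)|\le|x-a|-\delta$ for $|x-a|=r$, and hence
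for $|x-a|\ge r$. There $z_p\ge\delta(2|x-a|-\delta)$.

In (e) it is clear that $\varphi_{v_\varphi}\le\varphi$. For suitable
$\eta_r\in\Sp$ we have
$r-v_\varphi(r\theta)=r(1-\theta\cdot\eta_r)+\varphi(\eta_r)$. If this has a finite
limit, then $\eta_r\to\theta$, because $\varphi$ is bounded below. By
semicontinuity the limit is at least $\varphi(\theta)$.
\end{proof}

\subsection{Uniqueness of CMC graphs}

We begin with a bound for the Lorentzian distance.

\begin{lemma}\label{lem:hyp}
Let $u\in\Lip$ be a solution on $D$, let $o=(a,t)\in\Omega_{\varphi_u}$ and let
$M\ge1$. If $\tau(o,q)\le M$ for all $q\in\Gamma_u$ over $F$, then the same holds
for all $q\in\Gamma_u$. Equivalently, $u(x)\le t+\sqrt{M^2+|x-a|^2}$ on $\R^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:null}(c), $\tau(o,\cdot)$ attains a maximum $d$ on $\Gamma_u$. If
$d>M$, it is attained over $D$. At that point the hyperboloid
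$t+\sqrt{d^2+|x-a|^2}$ touches $u$ from above. Comparing mean curvatures gives
$1\le1/d$, a contradiction.
\end{proof}

In the next lemma $\nabla$ and $\Delta$ refer to the induced metric of the graph.

\begin{lemma}\label{lem:log}
Let $u\in\Lip$ be a solution on $D$, let $p\in\Gamma_u$ and put
$\psi=\log(1+z_p)$. Then, over $D$,
$$\Delta\psi+n|\nabla\psi|\le n(n+2).$$
\end{lemma}

\begin{proof}
Write $z=z_p\ge0$ and $\sigma=\langle q-p,N\rangle$. The tangential part of $q-p$
has squared length $z+\sigma^2$, so $|\nabla z|\ge2|\sigma|$. By (\ref{eq:gauss}),
$\Delta z=2n+2n\sigma\le2n+n|\nabla z|$. Therefore
$$\Delta\psi+n|\nabla\psi|=\frac{\Delta z}{1+z}-|\nabla\psi|^2+n|\nabla\psi|
\le2n+2n|\nabla\psi|-|\nabla\psi|^2\le2n+n^2.$$
\end{proof}

\begin{proposition}\label{pro:two}
Let $u,v\in\Lip$ be solutions on $D$, and suppose that $\tau\le M$ on
$\Gamma_v\times\Gamma_u$. Let $\mathcal B$ be the set of pairs
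$(p,q)\in\Gamma_v\times\Gamma_u$ such that $\tau(p,q)>0$ and at least one of $p,q$
lies over $F$. Given $p_0\in\Gamma_v$ and $q_0\in\Gamma_u$ over $D$, put
$$\Psi(p,q)=\log\big(1+z_{p_0}(p)\big)+\log\big(1+z_{q_0}(q)\big).$$
Then, for every $\epsilon>0$ such that $\epsilon\Psi\ge M^2$ on $\mathcal B$,
$$\tau(p_0,q_0)^2\le(n+2)(1+M)\,\epsilon.$$
\end{proposition}

\begin{proof}
We may suppose $\tau(p_0,q_0)>0$. Write $\Psi=\psi_1(p)+\psi_2(q)$. By Lemma
\ref{lem:null}(d), $\Psi$ is nonnegative and proper, so $G=\tau^2-\epsilon\Psi$
attains its maximum at some $(p,q)\in\Gamma_v\times\Gamma_u$. With $d=\tau(p,q)$,
$$d^2\ge G(p,q)\ge G(p_0,q_0)=\tau(p_0,q_0)^2>0.$$
Since $G\le0$ on $\mathcal B$, both $p$ and $q$ lie over $D$, and $G$ is smooth
near $(p,q)$.

Let $N_1,N_2$ be the future unit normals of $\Gamma_v$ at $p$ and of $\Gamma_u$ at
$q$. Put $Y=q-p$ and $a_j=-\langle Y,N_j\rangle$. If $Y_j$ is the part of $Y$
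orthogonal to $N_j$, then $a_j=\sqrt{d^2+|Y_j|^2}$. The first order condition at
$p$ is $2Y_1=\epsilon\nabla\psi_1$. Hence
\begin{equation}\label{eq:first}
a_1\le d+\tfrac{\epsilon}{2}|\nabla\psi_1|,\qquad a_2\ge d.
\end{equation}

The two tangent spaces share a subspace of dimension $n-1$, whose orthogonal
complement is a Lorentzian plane. So they have orthonormal bases $\{f_i\}$ at $p$
and $\{e_i\}$ at $q$ with $e_i=f_i$ for $i<n$ and
$\langle e_n,f_n\rangle=-\langle N_1,N_2\rangle\ge1$. For $\lambda=1/(1+d)$ and
every $i$ we then have
$$\langle e_i-\lambda f_i,e_i-\lambda f_i\rangle\le(1-\lambda)^2.$$

Move $p$ and $q$ simultaneously along the geodesics with velocities $\lambda f_i$
and $e_i$. The second derivative of $\tau^2=-\langle Y,Y\rangle$ is
$-2\langle Y',Y'\rangle-2\langle Y,Y''\rangle$, and that of $G$ is nonpositive.
Summing over $i$ and using (\ref{eq:gauss}),
$$-2n(1-\lambda)^2+2na_2-2n\lambda^2a_1
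\le\epsilon\big(\Delta\psi_2+\lambda^2\Delta\psi_1\big).$$
By (\ref{eq:first}) and Lemma \ref{lem:log},
$$2n\big[d(1-\lambda^2)-(1-\lambda)^2\big]
\le\epsilon\Delta\psi_2+\epsilon\lambda^2\big(\Delta\psi_1+n|\nabla\psi_1|\big)
\le2n(n+2)\epsilon.$$
The expression in square brackets equals $d^2/(1+d)$. Since $d\le M$, we obtain
$d^2\le(n+2)(1+M)\epsilon$.
\end{proof}

\begin{theorem}[Uniqueness]\label{th:uniq}
Let $u,v\in\Lip$ be solutions on $D$. If $u\le v$ on $F$ and
$\varphi_u\ge\varphi_v$, then $u\le v$ on $\R^n$. In particular, $u$ is determined
by $u|_F$ and $\varphi_u$.
\end{theorem}

\begin{proof}
Take $p=(x,v(x))$ and $q=(y,u(y))$. If $y\in F$, then
$u(y)-v(x)\le v(y)-v(x)\le|y-x|$. If $x\in F$, then
$u(y)-v(x)\le u(y)-u(x)\le|y-x|$. In both cases $\tau(p,q)=0$, so $\mathcal B$ is
empty.

If $x\in D$, then $p\in\Omega_{\varphi_v}\subset\Omega_{\varphi_u}$, and Lemma
\ref{lem:hyp} gives $\tau(p,\cdot)\le1$ on $\Gamma_u$. Thus Proposition
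\ref{pro:two} applies with $M=1$ and any $\epsilon>0$. It follows that $\tau$
vanishes on $\Gamma_v\times\Gamma_u$, and so $u\le v$.
\end{proof}

\section{The space of ECS graphs}

Let $\varphi:\Sp\to\R\cup\{+\infty\}$ be lower semicontinuous and let $k\ge1$. We
denote by $\Gg_k(\varphi)$ the set of ECS graphs with null support function
$\varphi$ and exactly $k$ singular points. A \emph{mark} is an ordering $\mg$ of
these points, and $\Mg_k(\varphi)$ is the set of marked graphs $(\Gamma_u,\mg)$.
We write $\Cg_k(\varphi)$ for the open subset of $(\LL)^k$ formed by the $k$-tuples
of distinct points of $\Omega_\varphi$ that make up an acausal set.

For a nonempty acausal set $S$ we put
$$c_S(x)=\sup_{(y,t)\in S}\big(t-|x-y|\big).$$
This is the smallest function in $\Lip$ whose graph contains $S$.

\begin{quote}
{\bf Main Theorem} {\em
\begin{enumerate}[(I)]
\item Let $S$ be the graph of a function over a nonempty closed discrete subset of
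$\R^n$. There is an ECS graph containing $S$, with no singular points outside $S$
and with null support function $\varphi$, if and only if:
\begin{enumerate}[(A)]
\item $S$ is acausal and $S\subset\Omega_\varphi$;
\item $\varphi\le\varphi_{c_S}$;
\item whenever $\varphi=+\infty$ on $\Sp\setminus\{\theta\}$, the function
$t-x\cdot\theta$ attains no maximum on $S$.
\end{enumerate}
This graph is unique. If $S$ is finite, (B) always holds and (C) means that
$\varphi$ is finite at two points at least.
\item If $\varphi$ is finite at two points at least, the map
$(\Gamma_u,\mg)\mapsto\mg$ is a bijection from $\Mg_k(\varphi)$ onto an open dense
subset of $\Cg_k(\varphi)$. Hence $\Gg_k(\varphi)$ is a real analytic manifold of
dimension $(n+1)k$, covered with $k!$ sheets by $\Mg_k(\varphi)$.
\end{enumerate}}
\end{quote}

Subsection \ref{sub:dir} solves the Dirichlet problem over an arbitrary open set.
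Subsection \ref{sub:ends} describes the ends, and Subsection \ref{sub:main}
contains the proof of the Main Theorem.

\subsection{The Dirichlet problem}\label{sub:dir}

Given $D$ and $g\in\Lip$, we consider the problem
\begin{equation}\label{eq:dir}
u\in\Lip\mbox{ is a solution on }D,\qquad u=g\mbox{ on }F,\qquad
\varphi_u=\varphi_g.
\end{equation}
Only $g|_F$ and $\varphi_g$ matter here. They determine the two envelopes
$$g_*(x)=\max\Big\{v_{\varphi_g}(x),\ \sup_{y\in F}\big(g(y)-|x-y|\big)\Big\},
\qquad g^*(x)=\inf_{y\in\R^n}\Big(g_*(y)+\sqrt{1+|x-y|^2}\Big).$$
If $F=\emptyset$ and $\varphi_g\equiv+\infty$, then $g_*\equiv-\infty$. In all
other cases $g_*\in\Lip$ and $v_{\varphi_g}\le g_*\le g$. Then $g_*$ is the smallest
function in $\Lip$ that equals $g$ on $F$ and has null support function
$\varphi_g$. Note also that $g_*\le g^*\le g_*+1$.

\begin{lemma}\label{lem:chords}
Suppose that $g_*$ is finite, and let $u\in\Lip$ satisfy
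\begin{equation}\label{eq:between}
g_*\le u\le g^*,\qquad u=g\mbox{ on }F.
\end{equation}
Then $\varphi_u=\varphi_g$. For $a\in F$ and $\theta\in\Sp$:
\begin{enumerate}[(1)]
\item a segment from $a$ to $a+l\theta\in F$, $l>0$, is null for $u$ if and only if
$g(a+l\theta)=g(a)+l$;
\item the ray $\{a+s\theta:s\ge0\}$ is null for $u$ if and only if
$\varphi_g(\theta)=a\cdot\theta-g(a)$;
\item the ray $\{a+s\theta:s\le0\}$ is null for $u$ if and only if
$\varphi_g=+\infty$ on $\Sp\setminus\{\theta\}$ and $a$ maximizes
$g(y)-y\cdot\theta$ on $F$.
\end{enumerate}
Moreover,
\begin{enumerate}[(1)]\setcounter{enumi}{3}
\item a line with direction $\theta$ is null for $u$ if and only if
$g_*(x)-x\cdot\theta$ is constant.
\end{enumerate}
In particular, the same chords of $D$ are null for $u$ and for $g_*$.
\end{lemma}

\begin{proof}
We have $\inf_\xi\big(\sqrt{1+|\xi|^2}-\xi\cdot\theta\big)=0$. This gives
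$\varphi_{g^*}=\varphi_{g_*}=\varphi_g$, and hence $\varphi_u=\varphi_g$. It also
gives, for $\ell(x)=x\cdot\theta+c$,
\begin{equation}\label{eq:plane}
g_*\le\ell\quad\Longrightarrow\quad g^*\le\ell.
\end{equation}
Item (1) follows from the Lipschitz condition, and (2) from Lemma
\ref{lem:null}(a).

For (3), put $\ell(x)=g(a)+(x-a)\cdot\theta$. By Lemma \ref{lem:null}(b), the ray is
null if and only if $u\le\ell$. If $u\le\ell$, the two conditions hold, because
$\varphi_\ell=+\infty$ away from $\theta$. Conversely, the first condition and
$\varphi_g(\theta)\ge a\cdot\theta-g(a)$ give $v_{\varphi_g}\le\ell$. The second
gives $g(y)-|x-y|\le\ell(x)$ for $y\in F$. So $g_*\le\ell$, and $u\le\ell$ by
(\ref{eq:plane}).

In (4), the line is null if and only if $u=\ell$ for some
$\ell(x)=x\cdot\theta+c$. In that case $\ell=v_{\varphi_g}\le g_*\le u$, so
$g_*=\ell$. Conversely, $g_*=\ell$ forces $u=\ell$ by (\ref{eq:plane}).

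The endpoints of a chord of $D$ lie in $F$, so these four cases cover all chords.
The criteria do not depend on $u$, and $g_*$ itself satisfies (\ref{eq:between}).
\end{proof}

\begin{theorem}[Existence]\label{th:dirichlet}
Problem (\ref{eq:dir}) is solvable if and only if $g_*$ is finite and no chord of
$D$ is null for $g_*$. The solution is unique and satisfies $g_*\le u\le g^*$.
\end{theorem}

\begin{proof}
Uniqueness is Theorem \ref{th:uniq}.

Suppose that $u$ solves (\ref{eq:dir}), so that $u\ge g_*$. Take $o=(y,t)$ with
$t>g_*(y)$. Then $o\in\Omega_{\varphi_u}$, and $\tau(o,q)=0$ for $q\in\Gamma_u$
over $F$. By Lemma \ref{lem:hyp}, $u(x)\le t+\sqrt{1+|x-y|^2}$. Letting $t$
decrease to $g_*(y)$, we see that $g_*$ is finite and that $u\le g^*$. No chord of
$D$ is null for $u$, so by Lemma \ref{lem:chords} none is null for $g_*$.

Conversely, assume these two conditions.

\begin{quote}{\bf Claim:} {\em If $u\in\Lip$ satisfies (\ref{eq:between}) and is
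maximizing in every ball with closure in $D$, then $u$ solves (\ref{eq:dir}).}
\end{quote}

Suppose that a segment in $D$ is null for $u$, and extend it to a maximal null
interval of its chord. By Theorem \ref{th:bs}(i), applied in a small ball, this
interval has no endpoint in $D$. So the whole chord is null for $u$, and hence for
$g_*$, contrary to the assumption. By Theorem \ref{th:bs}(ii), $u$ is a solution on
$D$. Lemma \ref{lem:chords} gives $\varphi_u=\varphi_g$, and the claim follows.

Let $B_R$ be the ball of radius $R$ about the origin. By compactness and upper
semicontinuity, $I_{B_R}$ has a maximizer $u_R$ among the functions in $\Lip$ that
equal $g_*$ outside $D\cap B_R$. It is maximizing in each ball contained in
$D\cap B_R$, since a competitor in that ball, extended by $u_R$, is admissible.
Moreover $u_R=g$ on $F$, and $\varphi_{u_R}=\varphi_g$ by Lemma \ref{lem:null}(a).
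Hence $u_R\ge g_*$.

Fix $y\in\R^n$ and put $h(x)=g_*(y)+\sqrt{1+|x-y|^2}$. This is an entire solution
with $h>g_*$. Thus $\min\{u_R,h\}$ is admissible, and $\max\{u_R,h\}=h$ on
$\partial B_R$. From
$$I_{B_R}(\min\{u_R,h\})+I_{B_R}(\max\{u_R,h\})=I_{B_R}(u_R)+I_{B_R}(h)$$
we get $I_{B_R}(\max\{u_R,h\})\ge I_{B_R}(h)$. By Lemma \ref{lem:var}(i),
$u_R\le h$. As $y$ is arbitrary, $u_R\le g^*$.

A sequence $u_{R_j}$ with $R_j\to+\infty$ therefore converges uniformly on compact
sets. By Lemma \ref{lem:var}(ii), the claim applies to its limit.
\end{proof}

\begin{remark}\label{re:entire}
Let $\varphi$ be lower semicontinuous and finite at two points at least. Take
$D=\R^n$ and $g=v_\varphi$. Then $g_*=v_\varphi$ is not of the form
$x\cdot\theta+c$, so no line is null for it. We recover the unique entire solution
with null support function $\varphi$ of \cite{bss}.
\end{remark}

\subsection{Structure of the ends}\label{sub:ends}

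The next theorem applies in particular to ECS graphs with finitely many
singularities. Nothing is assumed at infinity.

\begin{theorem}[Structure of the ends]\label{th:ends}
Let $u$ be a solution outside a ball of $\R^n$. Then there is a unique entire
solution $v$ such that $u(x)-v(x)\to0$ as $|x|\to\infty$.
\end{theorem}

\begin{proof}
We may assume that $u$ is a solution near $\{|x|\ge\rho\}$. Let us first check that
it is $1$-Lipschitz on $\{|x|\ge R\}$ for large $R$. Only pairs $x,y$ whose segment
meets $B_\rho$ need attention. In a plane through $0$, $x$ and $y$, choose
coordinates with $x=(-\alpha,b)$ and $y=(\beta,b)$, where $0\le b<\rho$ and
$\alpha,\beta\ge\sqrt{R^2-\rho^2}$. The polygonal path
$x,(-\rho,\rho),(\rho,\rho),y$ avoids $B_\rho$ and has length $|x-y|+O(1/R)$. On its
middle segment $|Du|\le1-\delta$, with $\delta>0$ independent of $x$ and $y$. So
$|u(x)-u(y)|\le|x-y|+O(1/R)-2\rho\delta$, as required. After redefining $u$ in
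$B_R$, we may suppose that $u\in\Lip$ is a solution on the complement $D$ of
$F=\overline{B_R}$.

Put $\varphi=\varphi_u$. No ray is null for $u$, so
$\Gamma_u\subset\Omega_\varphi$. By Theorem \ref{th:dirichlet}, Lemma
\ref{lem:chords} applies with $g=u$. As $F$ is compact, its item (3) shows that
$\varphi$ is finite at two distinct points $\theta_1,\theta_2$. Let $v$ be the
entire solution given by Remark \ref{re:entire}. Then
$\Gamma_v\subset\Omega_\varphi$, and
$$u,v\ge v_\varphi\ge-\kappa|x|-C,\qquad\kappa=|\theta_1+\theta_2|/2<1.$$
Consequently, the pairs $(p,q)\in\Gamma_v\times\Gamma_u$ with $q$ over $F$ and
$\tau(p,q)>0$ form a bounded set. By Lemma \ref{lem:hyp}, $\tau\le M$ on
$\Gamma_v\times\Gamma_u$ for some $M\ge1$.

Take $p_0=(x,v(x))$ and $q_0=(x,u(x))$ with $|x|$ large. A segment from $x$ to $F$
crosses the annulus $\{R+1\le|y|\le R+2\}$, where $|Du|$ and $|Dv|$ are bounded away
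from $1$. As in Lemma \ref{lem:null}(d), there is $c>0$ such that
$z_{p_0}\ge c|x|$ on $\Gamma_v$ over $F$ and $z_{q_0}\ge c|x|$ on $\Gamma_u$ over
$F$. Proposition \ref{pro:two}, with $\epsilon=M^2/\log(1+c|x|)$, gives
$$u(x)-v(x)\le\tau(p_0,q_0)\le C'(\log|x|)^{-1/2}.$$
The same argument applies with $u$ and $v$ interchanged, so $u-v\to0$.

Any entire solution with this property has null support function $\varphi$. By
Theorem \ref{th:uniq} it equals $v$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sub:main}

\begin{proof}[Proof of (I)]
Let $F$ be the projection of $S$ to $\R^n$. Uniqueness is Theorem \ref{th:uniq}.

Suppose that the graph $\Gamma_u$ exists. It is acausal, so no ray is null for $u$,
and (A) follows from Lemma \ref{lem:null}(a). Condition (B) follows from
$u\ge c_S$. By Theorem \ref{th:dirichlet}, Lemma \ref{lem:chords} applies with
$g=u$, and its item (3) gives (C).

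Conversely, assume (A), (B) and (C), and put $g=\max\{c_S,v_\varphi\}\in\Lip$. By
(A), $\Gamma_g$ contains $S$. By Lemma \ref{lem:null}(a), (e) and by (B),
$$\varphi_g=\min\{\varphi_{c_S},\varphi\}=\varphi.$$
In particular $g_*=g$. We check the four cases of Lemma \ref{lem:chords}. Case (1)
is excluded because $S$ is acausal, case (2) because $S\subset\Omega_\varphi$, and
case (3) by (C). In case (4) we would have $g=v_\varphi$, which also contradicts
$\emptyset\ne S\subset\Omega_\varphi$. So no chord is null for $g_*$, and Theorem
\ref{th:dirichlet} provides the graph.

If $S$ is finite, then $c_S$ is bounded above and $\varphi_{c_S}\equiv+\infty$. Every
function attains a maximum on $S$, so (C) holds exactly when $\varphi$ is finite at
two points at least.
\end{proof}

\begin{proof}[Proof of (II)]
For $\mg\in\Cg_k(\varphi)$, let $u_\mg$ be the function given by (I) for the set of
points of $\mg$. For $k=0$ we take the entire solution of Remark \ref{re:entire}.

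We first show that $\mg\mapsto u_\mg$ is continuous for uniform convergence on
compact sets. If $\mg_j\to\mg$, the lower envelopes $\max\{c_{\mg_j},v_\varphi\}$
converge uniformly on $\R^n$ to that of $\mg$, and so the upper envelopes also
converge. The functions $u_{\mg_j}$ form a relatively compact family, and any limit
$u$ of a subsequence satisfies (\ref{eq:between}) for the data of $\mg$. By Lemma
\ref{lem:var}, $u$ is maximizing in every ball whose closure avoids the projection
of $\mg$. The claim in the proof of Theorem \ref{th:dirichlet} and uniqueness give
$u=u_\mg$.

By (I), the map $(\Gamma_u,\mg)\mapsto\mg$ is a bijection from $\Mg_k(\varphi)$ onto
the set of $\mg=(p_1,\dots,p_k)\in\Cg_k(\varphi)$ for which every $p_i=(x_i,t_i)$ is
a singular point of the graph of $u_\mg$. Let $\mg^i$ be obtained from $\mg$ by
deleting $p_i$. By uniqueness, $p_i$ fails to be singular if and only if
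$u_\mg=u_{\mg^i}$, and this happens if and only if
$$t_i=u_{\mg^i}(x_i).$$
The right hand side is continuous and does not depend on $t_i$. So this equation
defines a closed subset of $\Cg_k(\varphi)$ with empty interior. The image of
$\Mg_k(\varphi)$ is the complement of $k$ such sets, hence open and dense.

The set $\Cg_k(\varphi)$ is not empty, since any $k$ distinct points of
$\Omega_\varphi$ at the same height form an acausal set. The permutation group acts
freely and analytically on the image of $\Mg_k(\varphi)$, with quotient
$\Gg_k(\varphi)$. This gives the last assertion.
\end{proof}

\begin{remark}
For infinite $S$, the function $\varphi$ can be identically $+\infty$. For instance,
let $S$ be as in (I), acausal and invariant under a lattice of rank $n$ of
horizontal translations. Every function in $\Lip$ whose graph contains $S$ is
bounded, so only $\varphi\equiv+\infty$ can occur, and it satisfies (A), (B) and
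(C). Hence exactly one ECS graph contains $S$ and is regular elsewhere. By
uniqueness it is periodic.
\end{remark}

It remains to identify the topology of the moduli space.

\begin{theorem}
A sequence $\Gamma_{u_j}$ converges to $\Gamma_u$ in the manifold $\Gg_k(\varphi)$
if and only if $u_j\to u$ uniformly on compact subsets of $\R^n$.
\end{theorem}

\begin{proof}
One implication is the continuity of $\mg\mapsto u_\mg$. Conversely, suppose that
$u_j\to u$ uniformly on compact sets. Let $(a,u(a))$ be a singular point and let
$B$ be a ball about $a$. If infinitely many $\Gamma_{u_j}$ had no singular point
over $\overline B$, then $u$ would be maximizing in $B$ by Lemma \ref{lem:var}.
Since $\Gamma_u$ is acausal, Theorem \ref{th:bs}(ii) would make $u$ a solution on
$B$, a contradiction. Thus each of the $k$ singular points of $\Gamma_u$ is a limit
of singular points of $\Gamma_{u_j}$. These graphs have exactly $k$ singular points,
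so they can be marked in such a way that the marks converge.
\end{proof}

\end{document}
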